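# The exact cost of approximating an Itô process by finitely many scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best approximation of an Itô process, in the supremum norm, by a process with $M$ paths. For every Itô process in any dimension that satisfies a moment condition, we find the limit of $\sqrt{\log M}$ times the error, both without an information constraint and under a causality constraint. The causal limit is the value of a monotone stochastic control problem. We prove the same limit in adapted Wasserstein distance for scalar diffusions, for Lipschitz and sufficiently stable diffusions, and for uniformly elliptic diffusions with bounded measurable coefficients. Finally, we determine the optimal adapted exponent under the Osgood condition of He and Yuan, for every moment and every stability exponent.

## 1. Introduction

### 1.1 The problem

Fix $p\in[1,\infty)$ and put $\bar p=\max\{2,p\}$. Write $\|x\|_J=\sup_{t\in J}|x_t|$, and $\|x\|$ when $J$ is the whole interval $[0,1]$. For a process, $\|X\|_p=(E\|X\|^p)^{1/p}$. Throughout, $X$ is an $\mathbb R^d$-valued Itô process with deterministic start:
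$$X_t=x_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dB_s,\qquad E\int_0^1(|b_t|^q+|\sigma_t|^q)\,dt<\infty\quad\text{for some }q>\bar p.\tag{1.1}$$
The coefficients are only progressively measurable. Put $a_t=\sigma_t\sigma_t^{\top}$.

Let $(\mathcal F_t)$ and $(\mathcal F^Y_t)$ be the completed right-continuous natural filtrations of $X$ and of another process $Y$. Times above $1$ are read as $1$. Following [1], a coupling of $X$ and $Y$ is *$\varepsilon$-causal* if, for all $t$, $\mathcal F^Y_t$ and $\mathcal F_1$ are conditionally independent given $\mathcal F_{t+\varepsilon}$. It is *$\varepsilon$-bicausal* if this also holds with $X$ and $Y$ interchanged. Taking infima over continuous $Y$ with at most $M$ values, define
$$e_M=\inf\|X-Y\|_p,\qquad e^{\rm c}_M=\inf_{\varepsilon\text{-causal}}(\varepsilon+\|X-Y\|_p),\qquad e^{\rm ad}_M=\inf_{\varepsilon\text{-bicausal}}(\varepsilon+\|X-Y\|_p).$$
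Then $e_M\le e_M^{\rm c}\le e_M^{\rm ad}$. The first is the classical quantization error. The last is the adapted quantization error of He and Yuan [9]: the distance from $X$ to the best scenario tree with $M$ leaves, in the adapted Wasserstein metric used for optimal stopping and control.

### 1.2 Best previous results

**Classical quantization.** Dereich and Scheutzow [7] proved that $\sqrt{\log M}\,e_M$ converges for Brownian motion. Dereich [6] identified the limit for diffusions with Hölder continuous *scalar* volatility. For matrix volatility, the results I know give only the order $(\log M)^{-1/2}$. See [5] for smooth diffusions and [8] for the upper bound for general Itô processes.

**Adapted quantization.** Discrete-time bounds are given in [13]. To state the continuous-time results of [9], let $\mathcal O_\beta$, $\beta>0$, be the class of solutions of $dX=b(t,X)\,dt+\sigma(t,X)\,dB$ with continuous coefficients of linear growth such that
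$$2\langle x-y,b(t,x)-b(t,y)\rangle+|\sigma(t,x)-\sigma(t,y)|^2\le \ell(t)|x-y|^2+k(t)\,\omega(|x-y|^2).\tag{1.2}$$
Here matrices carry the Hilbert–Schmidt norm and $\ell,k\ge0$ are continuous. The function $\omega$ is increasing, concave, zero only at $0$, and $\int_{0+}du/\omega(u)=\infty$. The time-one map $\Phi$ of $z'=\ell z+k\,\omega(z)$ is required to satisfy $\Phi(u)=O((\log(1/u))^{-\beta})$ as $u\downarrow0$. Such equations are strongly well posed, since continuity gives weak existence and (1.2) gives pathwise uniqueness. Lipschitz equations belong to every $\mathcal O_\beta$.

He and Yuan [9] proved the following.

- For well-posed scalar equations with continuous coefficients of linear growth, $e_M^{\rm ad}=O((\log M)^{-1/2})$.
- On $\mathcal O_\beta$, $e_M^{\rm ad}=O((\log M)^{-\eta})$ with $\eta=\min\{1/2,\beta/(\beta+4p-2)\}$.
- For $p=1$, some $X\in\mathcal O_\beta$ has $e_M^{\rm ad}\ge c(\log M)^{-\beta/2-\beta^2/2}$.
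- Some planar diffusion with smooth bounded coefficients has $e_M^{\rm ad}$ decaying more slowly than every power of $1/\log M$.

These exponents do not match, and no limit was obtained, even for Brownian motion.

### 1.3 New results

For a positive semidefinite matrix $a$ and $\theta\in(0,1)$, let $\mathcal N_a(r,\theta)$ be the least number of supremum-norm balls of radius $r$ whose union contains $(a^{1/2}B_t)_{t\le1}$ with probability at least $\theta$. The centres may be bounded Borel functions. Section 3 shows that
$$\lambda(a)=\lim_{r\downarrow0}r^2\log\mathcal N_a(r,\theta)$$
exists and does not depend on $\theta$. It is continuous, homogeneous of degree one, and comparable to $\operatorname{tr}a$. Define
$$\Lambda_t=\int_0^t\lambda(a_s)\,ds,\qquad \mathcal V_p=\inf\Big\{\|\rho_1\|_p:\ \int_0^1\frac{d\Lambda_t}{\rho_t^2}\le1\ \text{a.s.}\Big\}.\tag{1.3}$$
The infimum is over positive, nondecreasing, $(\mathcal F_t)$-adapted processes $\rho$. We call such a $\rho$ *admissible* if it meets the constraint.

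The interpretation is that tracking $X$ with accuracy $\rho_t/\sqrt{\log M}$ uses the fraction $d\Lambda_t/\rho_t^2$ of the information budget $\log M$. A causal approximation must choose its accuracy before it knows the future volatility.

**Theorem 1 (all Itô processes).** Under (1.1),
$$\lim_{M\to\infty}\sqrt{\log M}\;e_M=\big\|\sqrt{\Lambda_1}\big\|_p,\qquad \lim_{M\to\infty}\sqrt{\log M}\;e^{\rm c}_M=\mathcal V_p<\infty .$$
The two limits are equal if and only if $\Lambda_1$ is $\mathcal F_\tau$-measurable, where $\tau=\inf\{t:\Lambda_t>0\}\wedge1$.

**Theorem 2 (the adapted limit).** Assume (1.1) and one of the following.

- **(a)** $d=1$ and $X$ is Markov, with transition kernels $P_{s,t}(x,\cdot)$ stochastically nondecreasing in $x$.
- **(b)** $X$ is Markov and $\|P_{s,t}(x,\cdot)-P_{s,t}(y,\cdot)\|_{\rm TV}\le C(t-s)^{-C}|x-y|^\alpha$ for some $C,\alpha>0$.
- **(c)** $X\in\mathcal O_\beta$ for some $\beta>\bar p$.

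Then
$$\lim_{M\to\infty}\sqrt{\log M}\;e_M^{\rm ad}=\mathcal V_p .$$

Condition (a) holds for every continuous strong Markov family on $\mathbb R$, since two copies can be merged when they meet. In particular it covers the scalar class of [9].

By the Krylov–Safonov Hölder estimate [12], condition (b) holds for strong Markov families of diffusions with bounded measurable coefficients and uniformly positive definite $a$. So neither stability of the flow nor pathwise uniqueness is necessary for the Brownian rate.

For Lipschitz equations with additive noise, the adapted and classical constants are therefore equal. For geometric Brownian motion, $\tau=0$ and $\Lambda_1$ is random, so the adapted constant is strictly larger.

**Theorem 3 (the optimal Osgood exponent).** Let $\beta>0$ and
$$\eta^*=\min\Big\{\frac12,\ \frac{\beta}{\beta+\max\{2,p\}}\Big\}.$$

1. For every $X\in\mathcal O_\beta$ and $\eta<\eta^*$, we have $e_M^{\rm ad}=O((\log M)^{-\eta})$.
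2. For every $\eta>\eta^*$ there is $X\in\mathcal O_\beta$, in a dimension depending only on $\beta$ and $p$, with $e^{\rm ad}_M\ge c(\log M)^{-\eta}$ for all large $M$.

Thus the upper exponent of [9] is optimal for $p=1$ and every $\beta$. It is improved when $p>1$ and $\beta<4p-2$. The threshold in Theorem 2(c) cannot be lowered.

I do not decide whether Theorem 2(c) holds at $\beta=\bar p$. As in [6, 7], the Brownian constant $\lambda$ is not evaluated numerically.

### 1.4 Method and credits

Sections 2–4 solve the classical and causal problems through a coding theorem and a converse that hold path by path. Section 5 makes any causal approximation bicausal, at the cost of recording a finite state. Section 6 shows that this extra cost can be necessary.

The adaptive bisection of Lemma 2.1 goes back to Birman and Solomjak [2] and was applied to Itô processes in [8]. Multilevel codebooks and concatenation of Brownian codebooks appear in [6, 7]. Proposition 5.1 adapts an idea of Blackwell [3] and Witsenhausen [14]. Section 6 combines the small seeds and the amplifier of [9] with the index problem of communication complexity [11].

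## 2. Sequential codes

Assume $x_0=0$. Replacing $b$ by its optional projection, we may take the decomposition (1.1) in $(\mathcal F_t)$. Adjoin an independent Brownian motion $B'$, and call the enlarged filtration $(\mathcal G_t)$. Then (1.1) holds with $\sigma=a^{1/2}$ and a $d$-dimensional $(\mathcal G_t)$-Brownian motion $B$.

Let $n$ be a power of two. Put $t_k=k/n$, and call $I_k=(t_{k-1},t_k]$ the $k$-th *block*. An *$n$-code of size $M$* is a random bounded Borel function $Y$ on $(0,1]$, with at most $M$ values, such that $Y|_{I_k}$ is a.s. a function of $(X|_{[0,t_k]},B')$. Every $\mathcal G_{t_k-}$-measurable variable is such a function. We use three constructions.

**Sum.** The sum of codes of sizes $M_1$ and $M_2$ is a code of size $M_1M_2$.

**Selection.** Given codes $Y^1,\dots,Y^L$ of sizes $M_l$, use on each block the one closest to $X$ there. The result $Y$ has size $L^n\prod_l M_l$, and $\|X-Y\|\le\min_l\|X-Y^l\|$.

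**Cut-off.** A *description* is a finite sequence of symbols, produced block by block, those of block $k$ being $\mathcal G_{t_k-}$-measurable. The symbols read so far determine whether a block is finished and, if so, an approximation on it. Each symbol has a length $\ell$. Given the earlier symbols, the possible next symbols satisfy $\sum e^{-\ell}\le1$.

Replace the approximation by $0$ from the first block in which the total length exceeds $x$. By Kraft's inequality, for each $k$ there are at most $e^x$ descriptions of $k$ blocks with length at most $x$. So the cut-off is an $n$-code of size $(n+1)e^x$.

**Lemma 2.1.** Let $U=\int b'\,dt+\int\sigma'\,dB$ and $A=\|\sigma'\|_{L^q}+n^{-1/2}\|b'\|_{L^q}$, with norms taken under $P\otimes dt$. For every $r>0$, $U$ has a description with error at most $r$ whose length $\ell$ satisfies
$$P(\ell>Cx)\le C\Big(\frac{A}{r\sqrt x}\Big)^q\qquad(x\ge n),$$
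where $C=C(d,q)$.

*Proof.* Bisect each block repeatedly until the oscillation of $U$ on every piece is at most $r/2$. Round $U$ at the endpoints of the pieces to a lattice of covering radius $r/2$. On each piece use the rounded left value.

Consecutive rounded values differ by at most $3r/2$, which leaves boundedly many choices. So the bisection trees and the rounded values have a description of length $C(n+\#)$. Here $\#$ counts the dyadic intervals of length at most $1/n$ on which the oscillation exceeds $r/2$.

The Burkholder–Davis–Gundy and Hölder inequalities give
$$\sum_{|I|=2^{-j}}E(\operatorname{osc}_IU)^q\le CA^q\,2^{-j(q/2-1)}\qquad(2^j\ge n).\tag{2.1}$$
Fewer than $2x$ dyadic intervals are longer than $1/x$. By (2.1), the others contribute at most $C(A/r)^qx^{1-q/2}$ to $E\#$. Markov's inequality finishes the proof. ∎

Apply the same construction with $n=1$ to a function $h$ with $h(0)=0$ and $\int|\dot h|^2\le s^2$. Then $\#\le\sum_j\min\{2^j,4s^22^{-j}r^{-2}\}$. Hence, as $r\downarrow0$,
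$$\text{each Cameron–Martin ball is covered by }e^{O(1/r)}\text{ balls of radius }r.\tag{2.2}$$

By monotonicity it suffices to treat budgets $M=e^N$ with $N\in\mathbb N$. From now until the end of Section 4, $n=n_N$ is any sequence of powers of two with
$$n\to\infty,\qquad n\le N^{3/4}.\tag{2.3}$$

**Lemma 2.2.** For each $\eta>0$ and all large $N$, there are $n$-codes $Y^N$ of size $e^{\eta N}$ such that the variables $(\sqrt N\|X-Y^N\|)^p$ are uniformly integrable.

*Proof.* Take a small $\theta>0$ with $q'=q(1-\theta/2)>p$, and let $L=\lfloor(\log_2N)/(5\theta)\rfloor$. For $0\le l\le L$, cut off the description of Lemma 2.1, using
$$r=2^l/\sqrt N,\qquad x=cN2^{-\theta l}\ge cN^{4/5}\ge n.$$
For small $c$, the product of the sizes is at most $e^{\eta N/2}$. Select among these codes and the zero code. This costs a factor $(L+2)^n=e^{o(N)}$.

The error $D=\sqrt N\|X-Y^N\|$ satisfies $P(D>2^l)\le C2^{-q'l}$ for $l\le L$. So the variables $D^p1_{\{D\le2^L\}}$ are uniformly integrable. Since $D\le\sqrt N\|X\|$,
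$$E[D^p;D>2^L]\le N^{p/2}\|X\|_q^p\,(C2^{-q'L})^{1-p/q}.$$
This tends to zero if $\theta$ is small enough. ∎

The next lemma turns codes into continuous processes with a prescribed filtration.

**Lemma 2.3.** Let $T_1,\dots,T_n$ be finitely valued, and suppose that $T_k$ determines $T_{k-1}$ and the bounded Borel function $Y|_{I_k}$. For every $\delta>0$ there is a continuous process $\hat Y$ with
$$\sigma(\hat Y|_{[0,t_k]})=\sigma(T_k)\quad(1\le k\le n),\qquad\|X-\hat Y\|_p\le\|X-Y\|_p+\delta.$$

*Proof.* Extend $X$ and $Y$ by zero to $t\le0$, and replace $Y_t$ by its average over $[t-h,t]$. This increases the error by at most $\sup_{|s-t|\le h}|X_s-X_t|$, which tends to zero in $L^p$.

Number the values of $T_k$ by distinct integers $\iota_k$. Let $\psi_k\ne0$ be a continuous function supported inside $I_k$, and add $\zeta\sum_k\iota_k(T_k)\psi_k$. For all but finitely many $\zeta$, distinct values of $T_k$ give distinct paths on $I_k$. Take $h$ and $\zeta$ small. ∎

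## 3. The Brownian rate

Provisionally define $\lambda(a)=\liminf_{r\downarrow0}r^2\log\mathcal N_a(r,1/2)$. Scaling gives homogeneity. Lemma 2.1 with $n=1$ gives $\lambda(a)\le C\operatorname{tr}a$. Projection on a top eigenvector, Anderson's inequality and the Brownian small-ball estimate give $\lambda(a)\ge c\operatorname{tr}a$.

Borell's inequality [4] implies that a set of Wiener measure at least $\theta$, enlarged by a Cameron–Martin ball of some radius $s(\theta,\theta')$, has measure at least $\theta'$. With (2.2), this gives for all $\eta>0$ and $\theta,\theta'\in(0,1)$
$$\log\mathcal N_a((1+\eta)r,\theta')\le\log\mathcal N_a(r,\theta)+O(1/r).$$
So the lower limit is the same for every $\theta$.

**Lemma 3.1.** Let $J$ be a dyadic interval with left endpoint $s$, and let $W_t=\sigma(B_t-B_s)$ for a constant matrix $\sigma$. Let $u,\eta>0$ and $R=|J|\lambda(\sigma\sigma^\top)/u^2$.

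1. Uniformly over finitely supported probability measures $Q$ on bounded Borel functions,
$$P\Big(Q\{y:\sqrt N\|W-y\|_J\le u\}\ge e^{-N(R-\eta)}\Big)\to0.$$
2. For large $N$, $W$ has a description on $J$ whose error is at most $u/\sqrt N$, and whose length is at most $N(R+\eta)$ with probability tending to one.

*Proof.* Write $a=\sigma\sigma^\top$ and $\lambda=\lambda(a)$.

(1) We may assume $R\ge\eta$. Suppose the probability exceeds some $\theta>0$ along a subsequence. Sample $\lceil e^{N(R-\eta)}\rceil$ independent centres from $Q$. The balls of radius $u/\sqrt N$ around them contain $W$ with probability at least $\theta(1-e^{-1})$. The same then holds for some fixed sample. Brownian scaling, with $r=u/\sqrt{N|J|}$, gives $\lambda\le\lambda-\eta u^2/|J|$, a contradiction.

(2) Fix $\delta>0$. For every $\theta$ there are arbitrarily small $r$ with $\log\mathcal N_a(r,1-\theta)\le(\lambda+\delta)/r^2$. Describe $\sigma B$ on $[0,1]$ by a flag, followed by a centre from this cover if possible, and by Lemma 2.1 otherwise. The error is always at most $r$.

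Lemma 2.1 with $q=6$ shows that the second option has length at most $C/r^2$ in $L^2$. Choosing first $\theta$ and then $r$ small, the mean length is at most
$$\log2+(\lambda+\delta+C\sqrt\theta)/r^2\le(\lambda+2\delta)/r^2.$$

Divide the blocks in $J$ into equal cells, of the largest length $h$ with $(1+\delta)r\sqrt h\le u/\sqrt N$. Since $n=o(N)$, the number of cells is asymptotic to $N|J|(1+\delta)^2r^2/u^2$.

On each cell, describe the rescaled increment of $W$ as above. Also record $W$ at the right endpoint, rounded to a lattice of covering radius $\delta r\sqrt h$. Given the previous rounded value and the approximate increment, there are at most $C_\delta$ choices. We may assume $\log C_\delta\le\delta/r^2$.

The previous rounded value plus the approximate increment has error at most $(1+\delta)r\sqrt h$. By the law of large numbers, the total length is at most $N|J|(1+\delta)^2(\lambda+4\delta)/u^2$ with probability tending to one. Take $\delta$ small. ∎

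Part (2) and the cut-off show that the lower limit defining $\lambda$ is a limit. Adding two covers gives, for $\eta\in(0,1)$,
$$\lambda\big((\sigma+\sigma')(\sigma+\sigma')^\top\big)\le(1-\eta)^{-2}\lambda(\sigma\sigma^\top)+C\eta^{-2}|\sigma'|^2.$$
Hence $\lambda$ is continuous.

## 4. Proof of Theorem 1

### 4.1 Freezing the volatility

Call $\tilde\sigma$ *simple* if it takes finitely many values and, on each interval $J_i=(s_{i-1},s_i]$ of a dyadic partition, it is constant and $\mathcal F_{s_{i-1}}$-measurable. Put $U=\int\tilde\sigma\,dB$ and $d\tilde\Lambda=\lambda(\tilde\sigma\tilde\sigma^\top)\,dt$.

For every $\gamma>0$ there are a simple $\tilde\sigma$ and, for large $N$, $n$-codes $R^N$ of size $e^{\gamma N}$ such that
$$E\int_0^1|d\Lambda-d\tilde\Lambda|\le\gamma^2,\qquad P\big(\sqrt N\|X-U-R^N\|>\gamma\big)\le\gamma.\tag{4.1}$$
Indeed, simple processes approximate $\sigma$ in $L^q$. The first bound follows from the continuity and linear growth of $\lambda$. For the second, apply Lemma 2.1 to $X-U$, with $r=\gamma/\sqrt N$ and $x=c\gamma N$. As $N\to\infty$, its constant $A$ tends to $\|\sigma-\tilde\sigma\|_{L^q}$, which can be made as small as we wish.

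### 4.2 A coding theorem and its converse

**Proposition 4.1.** Let $\rho$ be adapted, nondecreasing, and bounded below by a positive constant. Let $G=\{\int_0^1\rho^{-2}d\Lambda\le1\}$. There are $n$-codes $Y^N$ of size $e^{(1+o(1))N}$ with
$$1_G\big(\sqrt N\|X-Y^N\|-\rho_1\big)^+\to0\quad\text{in probability}.$$

*Proof.* Fix $\gamma$ and use (4.1). The density of $\tilde\Lambda$ is bounded, and $\rho^{-2}$ is bounded and monotone. So after refining the partition,
$$\sum_i\tilde\Lambda(J_i)\,\rho_{s_{i-1}}^{-2}\le\int_0^1\rho^{-2}d\tilde\Lambda+\gamma.$$
Choose $L$ with $P(\rho_1>L)\le\gamma$. Let $u_i$ be $\rho_{s_{i-1}}\wedge L$, rounded up to a multiple of $\gamma$.

On $J_i$, first record $\tilde\sigma$, $u_i$, and $U_{s_{i-1}}$ to accuracy $1/N$. This takes length $O(\log N)$ in probability. Then describe the increments of $U$ by Lemma 3.1(2) with $u=u_i$. Only finitely many pairs $(\tilde\sigma,u_i)$ occur.

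On $G$, outside an event of probability $2\gamma+o(1)$, the total length is at most $(1+C\gamma)N$. Here $C$ depends only on the lower bound of $\rho$. Cut off at this length and add $R^N$.

The resulting code has size $e^{(1+C'\gamma)N}$. On $G$, outside an event of probability $3\gamma+o(1)$, its error is at most $(\rho_1+3\gamma)/\sqrt N$. Let $\gamma$ tend to zero slowly with $N$. ∎

**Proposition 4.2.** Fix a dyadic partition $(J_i)$ and numbers $u_i>0$. Let $\mathcal C^N$ be sets of at most $e^N$ paths. Let $E_N$ be the event that some $y\in\mathcal C^N$ satisfies $\sqrt N\|X-y\|_{J_i}\le u_i$ for all $i$. Then, with $\Sigma=\sum_i\Lambda(J_i)/u_i^2$,
$$P(E_N\cap\{\Sigma>1\})\to0.$$

*Proof.* Fix $\gamma$ and use (4.1). Pass to a common refinement $J_1,\dots,J_m$ of the two partitions, repeating the $u_i$. This does not change $\Sigma$.

Let $\mathcal C_0$ consist of all differences $y-z$, where $y\in\mathcal C^N$ and $z$ is a value of $R^N$. Then $|\mathcal C_0|\le e^{(1+\gamma)N}$. Define
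$$\mathcal C_i=\{y\in\mathcal C_{i-1}:\sqrt N\|U-y\|_{J_i}\le u_i+\gamma\}.$$
The set $\mathcal C_{i-1}$ is $\mathcal G_{s_{i-1}}$-measurable. Condition on this $\sigma$-field. If $\mathcal C_{i-1}$ is nonempty, apply Lemma 3.1(1) to the uniform measure on $\mathcal C_{i-1}-U_{s_{i-1}}$. With probability tending to one, for all $i$,
$$|\mathcal C_i|\le|\mathcal C_{i-1}|\exp\Big(-N\Big[\frac{\tilde\Lambda(J_i)}{(u_i+\gamma)^2}-\frac\gamma m\Big]\Big).$$

On $E_N$, outside an event of probability $\gamma$, the set $\mathcal C_m$ is nonempty. Writing $\tilde\Sigma=\sum_i\tilde\Lambda(J_i)/(u_i+\gamma)^2$, we obtain
$$\limsup_NP(E_N,\ \Sigma>1)\le\gamma+P(\Sigma>1,\ \tilde\Sigma\le1+2\gamma).$$
As $\gamma\to0$, $\tilde\Sigma\to\Sigma$ in probability, so the right side tends to zero. ∎

### 4.3 Upper bounds

The process defined by $\rho_t^2=(1+\Lambda_t)^{1+\theta}/\theta$ is admissible for every $\theta>0$. Since $\Lambda_1\in L^{q/2}$, taking $\theta$ small shows that $\mathcal V_p<\infty$.

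Given an admissible $\rho$, apply Proposition 4.1 to $\rho+\eta$. Select between that code and the code of Lemma 2.2. For large $N$ the size is at most $e^{(1+2\eta)N}$, and uniform integrability gives $\limsup\sqrt N\|X-Y^N\|_p\le\|\rho_1\|_p+\eta$. A diagonal choice now gives
$$n\text{-codes }Y^N\text{ of size }e^{(1+o(1))N}\text{ with }\limsup_N\sqrt N\|X-Y^N\|_p\le\mathcal V_p.\tag{4.2}$$

By Fubini's theorem we can fix the value of $B'$ without increasing the error. Apply Lemma 2.3 with $T_k=Y^N|_{(0,t_k]}$ and $\delta=1/N$. The result satisfies $\mathcal F_t^{\hat Y}\subset\mathcal F_{t+1/n}$, so it is $(1/n)$-causal. Taking $n\asymp N^{3/4}$ makes the delay negligible. This proves the causal upper bound.

For $e_M$, apply Proposition 4.1 to each constant $\rho\in\{\eta,2\eta,\dots,L\eta\}$. Take the *union* of the ranges of these codes and of one fixed sequence of codes of size $e^N$ from Lemma 2.2. It has $e^{(1+o(1))N}$ elements. Let $Y^N$ be the element nearest to $X$.

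On $\{\sqrt{\Lambda_1}\le L\eta\}$, the rescaled error is at most $\sqrt{\Lambda_1}+\eta+o(1)$ in probability. By uniform integrability, the complement contributes an amount that vanishes as $L\to\infty$, uniformly in $N$. Make the paths continuous by averaging as in Lemma 2.3. Let $L\to\infty$ and then $\eta\to0$.

### 4.4 Lower bounds

Let $Y^N$ take at most $e^N$ values, with $\sqrt N\|X-Y^N\|_p\to v<\infty$ along a subsequence. Fix $\eta>0$ and put $D^N_t=\eta+\sqrt N\|X-Y^N\|_{[0,t]}$.

Fix a dyadic partition. On $\{D_1^N\le L\}$ there are positive multiples $u_i\le L$ of $\eta$ with $\sqrt N\|X-Y^N\|_{J_i}\le u_i\le D^N_{s_i}$. There are finitely many such vectors $(u_i)$, and $D_1^N$ is tight. Proposition 4.2 therefore gives
$$P\Big(\sum_i\Lambda(J_i)\,(D^N_{s_i})^{-2}>1\Big)\to0.\tag{4.3}$$
The trivial partition gives $v+\eta\ge\|\sqrt{\Lambda_1}\|_p$. This is the classical lower bound.

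Now suppose the couplings are $\varepsilon_N$-causal with $\varepsilon_N\to0$. Then $\bar D_s^N=E[D_s^N\mid\mathcal F_1]$ is $\mathcal F_{s+\varepsilon_N}$-measurable. On vectors with entries at least $\eta$, the function
$$F(z)=\Big(\sum_i\Lambda(J_i)\,z_{s_i}^{-2}-1\Big)^+$$
is convex, $\mathcal F_1$-measurable and bounded by $\Lambda_1/\eta^2$. By Jensen's inequality and (4.3), $EF(\bar D^N)\le EF(D^N)\to0$.

Komlós' theorem [10] states that an $L^1$-bounded sequence has a subsequence all of whose subsequences are a.s. Cesàro convergent to one limit. A diagonal argument gives a subsequence along which $\bar D_s^N$ has an a.s. Cesàro limit $\bar D_s$ for every dyadic $s$.

This limit is nondecreasing in $s$, and it is $\mathcal F_s$-measurable by right-continuity. Convexity and Fatou's lemma give $\|\bar D_1\|_p\le v+\eta$, and $F(\bar D)=0$ for every dyadic partition.

Put $\rho_t=\inf\{\bar D_s:s\ge t\text{ dyadic}\}$. It is adapted. Refining the partitions gives $\int\rho^{-2}d\Lambda\le1$ by monotone convergence. Thus $\mathcal V_p\le v+\eta$, which proves the causal lower bound.

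### 4.5 The case of equality

Every admissible $\rho$ has $\rho_1^2\ge\Lambda_1$. If $\Lambda_1$ is $\mathcal F_\tau$-measurable, then $\rho_t=\eta+\sqrt{\Lambda_1}\,1_{\{t\ge\tau\}}$ is admissible, so the limits agree.

Conversely, suppose they agree. Then a minimizing sequence has $\rho^k_1\to\sqrt{\Lambda_1}$ a.s. along a subsequence. We have $\rho^k_t\le\rho^k_1$ and
$$\frac{\Lambda_t}{(\rho_t^k)^2}+\frac{\Lambda_1-\Lambda_t}{(\rho_1^k)^2}\le1.$$
Hence $\rho_t^k\to\sqrt{\Lambda_1}$ on $\{\Lambda_t>0\}=\{\tau<t\}$. So $\Lambda_11_{\{\tau<t\}}$ is $\mathcal F_t$-measurable for every $t$. By right-continuity, $\Lambda_1$ is $\mathcal F_\tau$-measurable. Theorem 1 is proved. ∎

## 5. From causal to bicausal approximations

### 5.1 A general conversion

A *model of $X$ with $n$ blocks, $K$ states and error $\Delta$* is given, on an extension of the probability space, by:

- $\sigma$-fields $\mathcal H_0\subset\dots\subset\mathcal H_n$;
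- random variables $S_0,\dots,S_n$, each with at most $K$ values, with $S_0$ constant;
- a left-continuous process $Z$ with right limits such that $\|X-Z\|_p\le\Delta$.

Writing $Z^k=Z|_{I_k}$, we require two properties.

**(F1)** $X|_{[0,t_k]}$, $Z^k$ and $S_k$ are $\mathcal H_k$-measurable, and $\mathcal H_k$ is conditionally independent of $X$ given $X|_{[0,t_k]}$.

**(F2)** The conditional law of $(Z^k,S_k)$ given $\mathcal H_{k-1}$ depends only on $S_{k-1}$.

**Proposition 5.1.** Suppose $X$ has such a model, and let $Y$ be an $n$-code of size $M$. Then
$$e^{\rm ad}_{M'}\le\|X-Y\|_p+2\Delta+C/n,\qquad M'=M\,(CKn^C)^n,$$
where $C$ depends only on $p$, $q$ and $\|X\|_q$.

*Proof.* Put $e=\|X-Y\|_p$. Fix the value of $B'$, so that $Y|_{I_k}$ is a function of $X|_{[0,t_k]}$.

Project $Y$ and $Z$ onto the Euclidean ball of radius $R=n^{p/(q-p)}$. The projection is 1-Lipschitz, and it moves $X$ by at most $C/n$ in $L^p$. Keeping the same names, we have
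$$\|X-Z\|_p\le\Delta+C/n,\qquad\|Z-Y\|_p\le e+\Delta,\qquad\|Z-Y\|\le2R.$$
Put $E_k=\lceil n\|Z-Y\|_{I_k}\rceil$ and $T_k=(S_j,Y|_{I_j},E_j)_{1\le j\le k}$. Then $T_n$ has at most $M'$ values.

We now resample $T$ so that it depends on the past only through its own past. Let $\kappa_k$ be the conditional law of $T_k$ given $(T_{k-1},Z^k,S_k)$. Put $T_0'=T_0=\varnothing$. Using a fresh independent uniform variable at each step, draw
$$T_k'\sim\kappa_k(T'_{k-1},Z^k,S_k).$$
Let $\mathcal H'_k$ be generated by $\mathcal H_k$ and the first $k$ uniform variables. Properties (F1) and (F2) remain true for $\mathcal H'$. We claim that
$$(T'_{k-1},Z^k,S_k,T'_k)\overset{\rm law}=(T_{k-1},Z^k,S_k,T_k).\tag{5.1}$$
Suppose that $T'_{k-1}$ has the law of $T_{k-1}$ and that its last state component equals $S_{k-1}$. By (F2), the first three entries of (5.1) have the same joint law on both sides. By the choice of $\kappa_k$, so do all four. In particular, $T'_k$ extends $T'_{k-1}$ and its last state component equals $S_k$. The claim follows by induction.

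Let $Y'$ and $E_k'$ be the path and error components of $T'_n$. By (5.1), $\|Z-Y'\|_{I_k}\le E_k'/n$ a.s. Since $T_n'$ has the law of $T_n$,
$$\|Z-Y'\|_p\le\big\|\max_kE_k\big\|_p/n\le e+\Delta+1/n.$$
Apply Lemma 2.3 to $T'$ with $\delta=1/n$. This gives a continuous $\hat Y$ with at most $M'$ values and the required error.

It remains to check $(1/n)$-bicausality. Let $t\in[t_{k-1},t_k)$.

First, $\mathcal F^{\hat Y}_t\subset\sigma(T'_k)\subset\mathcal H'_k$ and $\sigma(X|_{[0,t_k]})\subset\mathcal F_{t+1/n}\subset\mathcal F_1$. So (F1) gives causality from $X$ to $\hat Y$.

Second, by (F2), the law of $T'_{j+1}$ given $\mathcal H'_j$ depends only on $T'_j$. Iterating, $T'_n$ is conditionally independent of $\mathcal H'_k$ given $T'_k$. Modulo null sets, $\mathcal F_t\subset\mathcal H'_k$ and $\sigma(T'_k)\subset\mathcal F^{\hat Y}_{t+1/n}\subset\sigma(T_n')$. This gives the reverse causality. ∎

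Say that $X$ satisfies $(\mathrm M_c)$ if, for all large powers of two $n$, it has a model with $n$ blocks, $\log K\le Cn^c$ and $\Delta\le C/n$.

**Corollary 5.2.** Assume (1.1) and $(\mathrm M_c)$ for some $c>0$. If $c<1$, then $\sqrt{\log M}\,e^{\rm ad}_M\to\mathcal V_p$. If $c\ge1$, then $e_M^{\rm ad}=O((\log M)^{-1/(1+c)})$.

*Proof.* Apply Proposition 5.1 to the codes (4.2). It adds $O(n^{1+c})$ to the logarithm of the size and $O(1/n)$ to the error.

If $c<1$, take $n\asymp N^\alpha$ with $1/2<\alpha<\min\{3/4,1/(1+c)\}$. The additions are $o(N)$ and $o(N^{-1/2})$. The lower bound follows from $e_M^{\rm ad}\ge e_M^{\rm c}$.

If $c\ge1$, take $n\asymp N^{1/(1+c)}$. The size is $e^{O(N)}$ and the error is $O(1/n)$. ∎

### 5.2 Models of diffusions

Theorem 2 and Theorem 3(1) follow from Corollary 5.2 and the next proposition.

**Proposition 5.3.** Under (a) or (b), $(\mathrm M_c)$ holds for every $c>0$. If $X\in\mathcal O_\beta$, it holds for every $c>\bar p/\beta$.

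*Proof.* Put $\delta=e^{-n^c}$.

**Construction for (a) and (b).** Let $m$ be a fixed integer power of $n$. By (2.1), if the power is large enough, the largest oscillation of $X$ on the intervals $[(j-1)/m,j/m]$ has $L^p$ norm at most $C/n$. Let $\xi_j=X_{j/m}$, with law $\mu_j$, and let $P_j=P_{(j-1)/m,j/m}$.

For each $j$ we will choose a partition of $\mathbb R^d$ into at most $C\delta^{-2d}$ cells. Start from $\zeta_0=\zeta_0^*=0$ and repeat two steps.

1. Let $(\xi_j,\zeta_j)$ be a coupling of $P_j(\xi_{j-1},\cdot)$ and $P_j(\zeta^*_{j-1},\cdot)$. To realize it, draw $\zeta_j$ from its conditional law given $(\xi_{j-1},\zeta_{j-1}^*,\xi_j)$, with fresh randomness.
2. Draw $\zeta_j^*$ afresh from $\mu_j$ conditioned on the cell of $\zeta_j$.

By induction, $\zeta_j$ and $\zeta_j^*$ both have law $\mu_j$.

Put $Z=\zeta_j$ on $((j-1)/m,j/m]$, and let $S_k$ be the cell of $\zeta_{km/n}$. Let $\mathcal H_k$ be generated by $X|_{[0,t_k]}$ and all draws up to and including $\zeta_{km/n}$. Then (F1) holds by construction, and (F2) by the Markov property.

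It suffices to prove, for some $\alpha'>0$, that
$$E|\xi_j-\zeta_j|\le Cm^C\delta^{\alpha'}.\tag{5.2}$$
Indeed, both variables are bounded in $L^q$. Interpolating and summing over $j$ then shows that $\|\max_j|\xi_j-\zeta_j|\|_p$ decays faster than every power of $1/n$.

**Case (a).** Partition $\mathbb R$ into $O(1/\delta)$ intervals, each a single point or of $\mu_j$-mass at most $\delta$. Use the quantile coupling. Both chains are then driven by the same independent random nondecreasing maps.

For $1\le i<j$, let $\Gamma_{ij}$ be the composition of the maps of steps $i+1,\dots,j$. It is independent of $(\zeta_i,\zeta_i^*)$. Let $\phi$ be truncation at $\pm\delta^{-1/2}$. Telescoping gives
$$\phi(\zeta_j)-\phi(\xi_j)=\sum_{i=1}^{j-1}\big[\phi(\Gamma_{ij}\zeta_i^*)-\phi(\Gamma_{ij}\zeta_i)\big].$$
The function $g(x)=E\phi(\Gamma_{ij}x)$ is nondecreasing and bounded by $\delta^{-1/2}$. Since $\phi\circ\Gamma_{ij}$ is monotone, the $i$-th term has $L^1$ norm
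$$E|g(\zeta_i^*)-g(\zeta_i)|\le\sum_{\text{cells }D}\mu_i(D)\operatorname{osc}_Dg\le2\sqrt\delta.$$
Removing the truncation costs $C\sqrt\delta$, by the second moments. This proves (5.2).

**Case (b).** Partition $[-1/\delta,1/\delta]^d$ into cubes of side at most $\delta$, and make its complement one cell. Use a maximal coupling. Then
$$P(\zeta_j\ne\xi_j)\le P(\zeta_{j-1}\neq\xi_{j-1})+C\delta+Cm^C\delta^\alpha.$$
Summation and the Cauchy–Schwarz inequality give (5.2).

**The class $\mathcal O_\beta$.** Let $Z^*$ solve the equation with the same Brownian motion as $X$, but round it to $\delta\mathbb Z^d$ at each $t_k$. Its jumps total at most $Cn\delta$. By linear growth, all moments of $\|X\|$ and $\|Z^*\|$ are bounded uniformly in $n$.

As in [9, Lemma 4.5], stop the right-continuous process $X-Z^*$ when its norm first exceeds $v$. Let $y(t)$ be the second moment of the stopped process. Itô's formula, (1.2) and Jensen's inequality give
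$$y(t)\le Cn\delta+\int_0^t\big(\ell y+k\,\omega(y)\big)\,ds.$$
By comparison with the ordinary differential equation,
$$P(\|X-Z^*\|>v)\le\Phi(Cn\delta)/v^2.$$
Thus $\|X-Z^*\|_s\le C_s\Phi(Cn\delta)^{1/2}$ for every $s<2$. Interpolate between $s$ close to $2$ and a very high moment. For every $\theta>0$ this gives
$$\|X-Z^*\|_p\le C\Phi(Cn\delta)^{(1-\theta)/\bar p}\le Cn^{-c\beta(1-\theta)/\bar p}.$$
For small $\theta$, this is at most $C/n$.

Let $S_k$ be the rounded value at $t_k$, and let $Z$ be the left-continuous version of $Z^*$. When a rounded value first exceeds $n$ in norm, replace it by an absorbing state and set $Z=0$ from then on. This event has probability $O(n^{-s})$ for every $s$, so the error remains $O(1/n)$. There are at most $(Cn/\delta)^d$ states. Properties (F1) and (F2) hold with $\mathcal H_k$ generated by the driving Brownian motion up to $t_k$. ∎

## 6. Proof of Theorem 3(2)

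If $\beta\ge\bar p$, take Brownian motion and use Theorem 1. So assume $\beta<\bar p$. Fix $1<\gamma<\bar p/\beta$ and $0<\theta\le1/4$. We construct $X\in\mathcal O_\beta$ with
$$e^{\rm ad}_M\ge c(\log M)^{-(1+4\theta)/(1+\gamma)}.\tag{6.1}$$
Taking $\gamma$ close to $\bar p/\beta$ and $\theta$ close to $0$ then proves the theorem.

The process runs in rounds. In each round it draws a table of bits, waits, draws an address, and stores the addressed bit. At the end it displays the stored bit of one random round. Although the process keeps only one bit per round, we show that a bicausal approximation must encode most of the entries of many tables.

### 6.1 Two amplifiers

We use [9, Lemma 4.9] with $m=2/\beta$. It provides a bounded, nondecreasing, concave $f:[0,\infty)\to[0,\infty)$, zero only at $0$, with $\int_{0+}dz/f(z)=\infty$. The time-one map of $\dot z=f(z)$ is
$$\Psi(s)=(\log(1/s))^{-\beta/2}\qquad\text{for small }s>0.$$

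When $p>2$ we need a second amplifier. For $\nu\in(0,1/2)$ put $\chi=1+(1-\nu)^2/(1-2\nu)$. Since $\chi\to2$ as $\nu\to0$, we can fix $\nu$ with $\chi\gamma\beta/2\le p$. Consider
$$dA=b_0(A)\,dt+\sigma_0(A)\,dB,\qquad b_0(x)=-\tfrac{\chi-1}2(x^+)^{1-2\nu},\qquad\sigma_0(x)=(x^+)^{1-\nu}.\tag{6.2}$$
Here $2b_0'+(\sigma_0')^2=0$ away from zero. By Cauchy–Schwarz, the left side of (1.2) is therefore nonpositive. In particular, zero is absorbing.

Started from $x\in(0,1]$, the process $A^\chi$ is a martingale. Let $\tilde P$ have density $A_1^\chi/x^\chi$. By Girsanov's theorem and Itô's formula, $A^\nu/\nu$ is a Bessel process of dimension $2+\chi/\nu$ under $\tilde P$. Its time-one law has full support and depends continuously on its starting point in $[0,1/\nu]$. Hence
$$P_x(A_1\ge1)=x^\chi\,\tilde E[A_1^{-\chi};A_1\ge1]\ge cx^\chi\qquad(0<x\le1).\tag{6.3}$$

### 6.2 The diffusion

Put $D=\lceil4\bar p/\beta\rceil$ and
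$$m_j=\lceil j^{\gamma/D}\rceil,\qquad K_j=m_j^D\asymp j^\gamma,\qquad s_j=j^{-1/2-\theta},\qquad\zeta_j=8^{-K_j-j}.$$
Let $Q_1,Q_2,\dots$ be consecutive intervals filling $[0,1/2)$, with lengths proportional to $j^{-1-\theta}$.

For each $j$, define two grids.

- Divide $\mathbb R$ into intervals of length $s_j2^{-K_j}$. Label them, with period $s_j$, by the *tables* $v:\{1,\dots,K_j\}\to\{0,1\}$.
- Divide $\mathbb R^D$ into cubes of side $s_j/m_j\ge1/(2j)$. Label them, with period $s_j$ in each coordinate, by the *addresses* $w\in\{1,\dots,K_j\}$.

Let $\epsilon_0>0$ be small. Call a point of $\mathbb R\times\mathbb R^D$ *safe* if each coordinate is at least $\epsilon_0j^{-2}$ times its mesh away from the grid. Choose $F_j:\mathbb R\times\mathbb R^D\to[0,1]$, equal to $v(w)$ at safe points with labels $(v,w)$, and with Lipschitz constant at most $C\epsilon_0^{-1}j^32^{K_j}$.

The process is $X=(V,W,H,U,A)$, started at zero. Here $W\in\mathbb R^D$ and the other coordinates are scalar. Coordinates not mentioned in a phase stay constant.

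**Round $j$** occupies the time interval $Q_j$, divided into four quarters.

1. $dV=g(t)\,dB$, with $\int g^2=s_j^2$ over this quarter. Let $v_j$ be the table at the resulting point.
2. Nothing moves.
3. $dW=h(t)\,dB$, with $D$-dimensional noise and $\int h^2=s_j^2$. Let $w_j$ be the resulting address.
4. $dH=\zeta_j\kappa_j(t)F_j(V,W)\,dt$, with $\int\kappa_j=1$ and $0\le\kappa_j\le Cj^2$.

All time profiles are continuous and compactly supported inside their phases. The heights of $g$ and $h$ in round $j$ can be taken to be $O(j^{-\theta/2})$. So the coefficients are continuous at time $1/2$, and the drift is Lipschitz in space uniformly in $j$.

A Gaussian variable of variance $s^2$, taken modulo $s$, has density between $1/2$ and $2$ times the uniform density. Thus, conditionally on the past before the respective draw,
$$P(v_j=v\mid\text{past})\le2\cdot2^{-K_j},\qquad P(w_j=w\mid\text{past})\ge2^{-D}/K_j.\tag{6.4}$$
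Let $G$ be the event that every $F_j$ is evaluated at a safe point. The same density bound gives $P(G^c)\le C\epsilon_0$.

On $G$ we have $H_{1/2}=\sum_j\zeta_jv_j(w_j)$, and so
$$H_{1/2}/\zeta_j\in v_j(w_j)+[0,1/7]+8\mathbb Z.$$
Fix an 8-periodic Lipschitz function $\phi:\mathbb R\to[0,1]$, equal to $0$ on $[0,1/7]$ and to $1$ on $[1,8/7]$. Then $\phi(H_{1/2}/\zeta_j)=v_j(w_j)$ on $G$.

Let $\psi_j:\mathbb R\to[0,1]$ vanish outside $Q_j$, equal $1$ on all but a fraction $1/j$ of $Q_j$, and have Lipschitz constant $O(j^3)$.

**The final phases** are as follows.

- On $(0.5,0.6)$, $U$ becomes an independent standard Gaussian, through a deterministic volatility. Put $J=j$ if $U\in Q_j$, and $J=0$ if there is no such $j$.
- On $(0.6,0.7)$, $dA=\kappa(t)\sum_j\zeta_j^2\psi_j(U)\phi(H/\zeta_j)\,dt$, with $\kappa\ge0$ and $\int\kappa=1$. This drift is bounded and Lipschitz.
- On $(0.7,0.8)$, $dA=k(t)f(A^+)\,dt$, with $k\ge0$ and $\int k=1$.
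- On $[0.8,0.9]$, nothing moves.
- On $(0.9,1)$, if $p>2$, $A$ runs (6.2) for one unit of time, through a deterministic time change. If $p\le2$, nothing moves.

The coefficients are continuous with linear growth. Since $f$ is subadditive, (1.2) holds with the above $k$, with some $\ell$ supported in $[0,0.7]$, and with $\omega(u)=2\sqrt u\,f(\sqrt u)$.

This $\omega$ is concave, because $f$ is an infimum of affine functions with nonnegative coefficients. The substitution $u=y^2$ gives $\int_{0+}du/\omega(u)=\infty$ and
$$\Phi(u)=\Psi(C\sqrt u)^2=O((\log(1/u))^{-\beta}).$$
Hence $X\in\mathcal O_\beta$.

### 6.3 A good approximation recovers the displayed bit

Let $n$ be a large integer. Suppose $Y$ has at most $M$ values and is $\varepsilon$-bicausally coupled with $X$, with
$$\varepsilon+\|X-Y\|_p\le n^{-1-4\theta}.\tag{6.5}$$
We show that $\log M\ge cn^{1+\gamma}$. This implies (6.1).

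Put $\mathcal K_t=\mathcal F_t\vee\mathcal F^Y_{t+\varepsilon}$. The two causality conditions give the following facts.

**(K1)** The law of $Y$ given $\mathcal K_t$ is its law given $\mathcal F^Y_{t+\varepsilon}$. In particular, it is a function of $Y$.

**(K2)** If $X$ is constant on $[t,t+3\varepsilon]$, then $\mathcal F_{t+2\varepsilon}=\mathcal F_t$. So the law of $X$ given $\mathcal K_t$ is its law given $\mathcal F_t$.

If $n\le J<2n$, put $b=v_J(w_J)$ and $O=(J,w_J,b)$. Otherwise put $O=*$. We construct a function $\hat O$ of $Y$ with
$$P(\hat O\ne O)\le(C\epsilon_0+o(1))\,n^{-\theta},\tag{6.6}$$
where $C$ does not depend on $\epsilon_0$.

Put $r=n^{-1-2\theta}$. By (6.5), $P(\|X-Y\|>r)\le n^{-2\theta}$. On the event $G'=G\cap\{n\le J<2n,\ \psi_J(U)=1\}$ we have
$$A_{0.8}=b\,\Psi(\zeta_J^2),\qquad\Psi(\zeta_J^2)\asymp n^{-\gamma\beta/2}.$$
We first define an estimate $\hat b$. Write $Y^A$ for the last coordinate of $Y$.

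*If $p\le2$,* then $\gamma\beta/2<1$. So $\hat b=1\{Y^A_{0.8}>r\}$ equals $b$ on $G'\cap\{\|X-Y\|\le r\}$.

*If $p>2$,* then (6.3) and (K2) give $P(A_1\ge1\mid\mathcal K_{0.8})\ge\pi:=cn^{-p}$ on $G'\cap\{b=1\}$. On $G'\cap\{b=0\}$ we have $A_1=0$. Put
$$\hat b=1\big\{P(Y_1^A\ge1/2\mid\mathcal K_{0.8})\ge\pi/2\big\}.$$
By (K1), this is a function of $Y$. On $G'\cap\{\hat b\neq b\}$ we have $P(\|X-Y\|\ge1/2\mid\mathcal K_{0.8})\ge\pi/2$. So this event has probability at most $2^{p+1}\|X-Y\|_p^p/\pi=O(n^{-4\theta})$.

Now read $\hat J$ from the terminal $U$-coordinate of $Y$. If $n\le\hat J<2n$, read an address $\hat w$ from the $W$-coordinate of $Y$ at the end of round $\hat J$, and put $\hat O=(\hat J,\hat w,\hat b)$. Otherwise put $\hat O=*$.

The variable $J$ is independent of the rounds, and $P(n\le J<2n)\asymp n^{-\theta}$. An error $\hat O\ne O$ requires one of the following events.

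- $\|X-Y\|>r$, or $U$ is within $r$ of an endpoint of one of $Q_n,\dots,Q_{2n-1}$. This has probability $O(n^{-2\theta})$.
- $n\le J<2n$, and either $\psi_J(U)\ne1$ or $W$ ends round $J$ within $r$ of its grid. This has probability $O(n^{-\theta}(1/n+nr))$.
- $n\le J<2n$ and $G$ fails. This has probability at most $C\epsilon_0n^{-\theta}$.
- $G'$ holds and $\hat b\ne b$. This has probability $O(n^{-2\theta})$.

This proves (6.6).

### 6.4 A good approximation recovers the tables

For $n\le j<2n$, let $\tau_j$ be the end of the first quarter of round $j$. Define
$$\pi_j(w,i)=P\big(O=(j,w,i)\mid\mathcal K_{\tau_j}\big),\qquad\hat\pi_j(w,i)=P\big(\hat O=(j,w,i)\mid\mathcal K_{\tau_j}\big).$$
The pause after $\tau_j$ has length at least $cn^{-1-\theta}>3\varepsilon$. By (K2) and (6.4),
$$\pi_j(w,v_j(w))\ge cn^{-1-\theta-\gamma},\qquad\pi_j(w,1-v_j(w))=0.$$
Let $\hat v_j(w)$ be a bit $i$ that maximizes $\hat\pi_j(w,i)$, with ties broken in favour of $0$. By (K1), all the tables $\hat v_j$ are functions of $Y$.

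If $\hat v_j(w)\ne v_j(w)$, then $\hat\pi_j$ gives the wrong bit at least as much mass as the right one. In that case
$$\sum_{i=0}^1|\pi_j(w,i)-\hat\pi_j(w,i)|\ge\pi_j(w,v_j(w))\ge cn^{-1-\theta-\gamma}.$$
Conditional expectation contracts $L^1$, so
$$\sum_{j,w,i}E|\pi_j(w,i)-\hat\pi_j(w,i)|\le\sum_oP\big(\{O=o\}\triangle\{\hat O=o\}\big)=2P(O\ne\hat O).$$

The tables $v_n,\dots,v_{2n-1}$ have $L=\sum_{n\le j<2n}K_j\asymp n^{1+\gamma}$ entries in total. By the last two displays and (6.6), the expected number of wrongly estimated entries is at most $(C\epsilon_0+o(1))L$, with $C$ independent of $\epsilon_0$. Fix $\epsilon_0$ so that this is at most $L/8$ for large $n$. Then, with probability at least $1/2$, at most $L/4$ entries are wrong.

On the other hand, the estimate $(\hat v_j)$ takes at most $M$ values. By Hoeffding's inequality, a Hamming ball of radius $L/4$ has at most $2^Le^{-L/8}$ points. By (6.4), each value of $(v_n,\dots,v_{2n-1})$ has probability at most $2^n2^{-L}$. Therefore
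$$\tfrac12\le M\,2^ne^{-L/8}.$$
Hence $\log M\ge cn^{1+\gamma}$. This proves (6.1) and completes the proof of Theorem 3. ∎

## References

1. D. Bartl, M. Beiglböck, G. Pammer, S. Schrott, X. Zhang. The Wasserstein space of stochastic processes in continuous time. arXiv:2501.14135.
2. M. Š. Birman, M. Z. Solomjak. Piecewise polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sb.* 73 (1967).
3. D. Blackwell. Memoryless strategies in finite-stage dynamic programming. *Ann. Math. Statist.* 35 (1964).
4. C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).
5. J. Creutzig, S. Dereich, T. Müller-Gronbach, K. Ritter. Infinite-dimensional quadrature and approximation of distributions. *Found. Comput. Math.* 9 (2009).
6. S. Dereich. The coding complexity of diffusion processes under supremum norm distortion. *Stochastic Process. Appl.* 118 (2008). See also arXiv:math/0411597.
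7. S. Dereich, M. Scheutzow. High-resolution quantization and entropy coding for fractional Brownian motion. *Electron. J. Probab.* 11 (2006).
8. X. He, F. Yuan. Sharp functional quantization and empirical Wasserstein rates for Itô processes. arXiv:2608.07879.
9. X. He, F. Yuan. Approximating Itô processes in adapted Wasserstein distance with finite support laws. arXiv:2611.22282.
10. J. Komlós. A generalization of a problem of Steinhaus. *Acta Math. Acad. Sci. Hungar.* 18 (1967).
11. I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. *Comput. Complexity* 8 (1999).
12. N. V. Krylov, M. V. Safonov. An estimate for the probability of a diffusion process hitting a set of positive measure. *Dokl. Akad. Nauk SSSR* 245 (1979).
13. G. Ch. Pflug, A. Pichler. Approximation of multistage stochastic processes. arXiv:2611.35763.
14. H. S. Witsenhausen. On the structure of real-time source coders. *Bell System Tech. J.* 58 (1979).
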